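\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bigO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Gap probabilities in the Freud random matrix ensemble\\ by comparison with rational weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys, Krasovsky, and Minakov used Riemann--Hilbert analysis to find the large gap asymptotics at
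the origin for the unitary ensemble with weight $\exp(-n|x|^\beta)$. We give a short proof of their
theorem for all $\beta>0$. It includes the existence of the limiting kernel and, for $\beta\ge1$, the
value of the Widom--Dyson constant. The proof rests on one estimate for the weights
$\prod_k(1+x^2/a_k^2)^{-1}$, uniform in all parameters, which follows from the determinant identities
of Cauchy and Jacobi. It uses neither Riemann--Hilbert problems nor asymptotics of orthogonal
polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $\beta>0$. In the Freud ensemble, an $n\times n$ Hermitian matrix $X$ has density proportional to
$\exp(-n\Tr|X|^\beta)$, so that its eigenvalues have the joint density
\begin{equation}\label{ensemble}
\frac1{Z_n}\prod_{1\le j<k\le n}(x_j-x_k)^2\prod_{j=1}^n w(x_j)
\end{equation}
with $w(x)=e^{-n|x|^\beta}$. For large $n$ they fill the interval $[-A,A]$, where
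$A=B(\frac\beta2,\frac12)^{1/\beta}$ and $B$ is the beta function. Canali, Wallin, and Kravtsov
\cite{CWK} noticed that the local statistics at the origin change at $\beta=1$. They are those of the
sine process for $\beta\ge1$, while for $\beta<1$ (\emph{weak confinement}) they depend on $\beta$.

Following Claeys, Krasovsky, and Minakov \cite{CKM}, introduce the local variable $u=x/\lambda_n$,
where $n\ge2$ and
\begin{equation}\label{scaling}
\lambda_n=\begin{cases}
\frac{\beta-1}{\beta}\,\frac{\pi A}{n},&\beta>1,\\[1mm]
\frac{\pi A}{n\log n},&\beta=1,\\[1mm]
\left(\frac{2\pi}{n}\cot\frac{\pi\beta}2\right)^{1/\beta},&\beta<1.
\end{cases}
\end{equation}
In this variable the weight is $w_n(u)=e^{-n|\lambda_nu|^\beta}$. If $p_{0,n},p_{1,n},\dots$ are its
orthonormal polynomials, the rescaled eigenvalues form a determinantal process with kernel
\[
K_n(u,v)=\sqrt{w_n(u)w_n(v)}\;k_n(u,v),\qquad k_n(u,v)=\sum_{j=0}^{n-1}p_{j,n}(u)p_{j,n}(v).
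\]
For any weight $w$ with finite moments up to order $2n-2$, the probability that the ensemble
\eqref{ensemble} has no point in $(-s,s)$ is
\begin{equation}\label{hankel}
F_n(w;s)=\frac{H_n(w;s)}{H_n(w;0)},\qquad
H_n(w;s)=\det\left(\int_{|x|>s}x^{j+k}w(x)\,dx\right)_{j,k=0}^{n-1},
\end{equation}
and $F_n(w_n;s)=\det(I-K_n)_{(-s,s)}$; see \cite{Deift} for these standard formulas.

The limiting process is defined by the next statement. In \cite{CKM} it is deduced from the asymptotics
of the Freud polynomials due to Kriecherbauer and McLaughlin \cite{KM}. We prove it directly in
Section~\ref{sec:kernel}.

\begin{proposition}\label{prop:kernel}
For every $\beta>0$, the kernels $K_n$ converge to a limit $K^{(\beta)}$, uniformly on compact subsets
of $\R^2$, and for every $s>0$,
\begin{equation}\label{Flimit}
F^{(\beta)}(s):=\det(I-K^{(\beta)})_{(-s,s)}=\lim_{n\to\infty}F_n(w_n;s).
\end{equation}
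If $\beta\ge1$, then $K^{(\beta)}(u,v)=\frac{\sin\pi(u-v)}{\pi(u-v)}$.
\end{proposition}

Our aim is a short proof of the main theorem of \cite{CKM}. Throughout,
\[
c_0=3\zeta'(-1)+\tfrac1{12}\log2,
\]
where $\zeta$ is the Riemann zeta function.

\begin{theorem}\label{thm:main}
Let $s\to\infty$. If $\beta\ge1$, then
\begin{equation}\label{strong}
\log F^{(\beta)}(s)=-\frac{\pi^2}2s^2-\frac14\log s+c_0-\frac14\log\pi+\bigO(s^{-1}).
\end{equation}
If $0<\beta<1$, there is a real constant $C(\beta)$ such that
\begin{equation}\label{weak}
\log F^{(\beta)}(s)=-\frac\beta2B\left(\frac\beta2,\frac12\right)^2s^{2\beta}-\frac\beta4\log s
+C(\beta)+\bigO\left(s^{-\beta}+s^{2\beta-2}\right).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CKM} the theorem is stated with errors $o(1)$. As there, $C(\beta)$ is not evaluated in closed
form. That paper also determines the constant term in the expansion of $\log Z_n$ for $\beta\ge1$, a
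separate result which we do not consider.
\end{remark}

\begin{remark}
By Proposition~\ref{prop:kernel}, formula \eqref{strong} is the expansion of the sine-kernel
determinant. It was predicted by Dyson \cite{Dyson} on the basis of Widom's work \cite{W71}, and
established in \cite{W94,DIZ,K04,Ehrhardt,DIKZ}. We do not assume it.
\end{remark}

The proof in \cite{CKM} passes to Hankel determinants on a half-line with a moving endpoint. Their
logarithmic derivative is computed by a steepest descent analysis with Bessel and Airy parametrices,
which is refined twice to reach the local scale. The result is then integrated, with the initial value
taken from a theorem of Charlier and Gharakhloo \cite{CG}. We replace all of this by the following
estimate.

\begin{proposition}\label{prop:rational}
Let $n\ge1$ and $a_1,\dots,a_n>0$, and put
\begin{equation}\label{WN}
W_n(x)=\prod_{k=1}^n\left(1+\frac{x^2}{a_k^2}\right)^{-1},\qquad
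N_n(s)=\sum_{k=1}^n\frac{s}{\sqrt{s^2+a_k^2}}.
\end{equation}
Whenever $N_n(s)\ge1$, we have
\begin{equation}\label{rational}
\log F_n(W_n;s)=-\int_0^sN_n(r)^2\,\frac{dr}r-\frac14\log N_n(s)+c_0
+\bigO\left(\frac1{N_n(s)}\right),
\end{equation}
with an absolute constant in the error term.
\end{proposition}

In Section~\ref{sec:theorem} we derive Theorem~\ref{thm:main} from it. The choice $a_k=n/\pi$ gives
\eqref{strong}. For $\beta<1$ the weight $w_n$ does not depend on $n$, and with $a_k$ proportional to
$(k-\frac12)^{1/\beta}$ it is a constant multiple of $\lim W_n$, up to a factor $1+\bigO(x^{-2})$. Such
a factor only changes the constant and the error term, and \eqref{weak} follows.

Proposition~\ref{prop:rational} is proved in Section~\ref{sec:rational}. Cauchy's determinant produces
the integral in \eqref{rational} exactly. The remaining factor is the determinant of a compression of
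$(I+T)^{-1}$, where $T$ is one fixed positive operator on a Hardy space. Jacobi's identity shows that
this factor depends, up to a small error, only on the number $N_n(s)$. So it suffices to compute it in
one example.

Several ingredients come from earlier work. The closest is that of Ehrhardt \cite{Ehrhardt}, who wrote
the sine-kernel determinant, and Hankel determinants on an interval, as explicit factors times
determinants of compressed resolvents of Hankel operators. Our formula \eqref{compression} is of this
type. Jacobi's identity is used as in the proof of the Borodin--Okounkov formula in \cite{BW}, which
B\"ottcher \cite{Bottcher} extended to finite Blaschke products. For equal $a_k$,
\eqref{rational} is the uniform estimate for Toeplitz determinants on an arc of Deift, Its, Krasovsky,
and Zhou \cite{DIKZ}, and we borrow their idea of finding the constant from Legendre polynomials on a
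shrinking arc. Approximation of a weight by reciprocals of polynomials goes back to Bernstein and
Szeg\H{o} \cite{Szego}. What we add is the comparison inequality of Lemma~\ref{lem:compare}, which
makes an asymptotic analysis of the operators unnecessary, and its application to Freud weights.

\section{The limiting kernel. Proof of Proposition \ref{prop:kernel}}\label{sec:kernel}

We follow Lubinsky's approach to universality through normal families and the Paley--Wiener space
\cite{Lubinsky}; see also \cite{LL} for exponential weights. In this section
$\|p\|_n^2=\int_\R|p|^2w_n$, and $M$ denotes various constants independent of $n$.

\subsection{The potential and a bound for polynomials}

The equilibrium density of the Freud weight \cite[Section IV.5]{ST} is a mixture of arcsine densities:
\[
\psi(x)=\int_{|x|}^A\frac{\beta r^{\beta-1}}{A^\beta}\,\frac{dr}{\pi\sqrt{r^2-x^2}}
=\frac{\beta}{\pi A^\beta}\int_0^{\sqrt{A^2-x^2}}(x^2+y^2)^{\beta/2-1}dy,\qquad |x|<A,
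\]
and $\psi=0$ elsewhere. Its rescaling $\rho_n(t)=n\lambda_n\psi(\lambda_nt)$ has mass $n$ and support
$J_n=[-A/\lambda_n,A/\lambda_n]$. For $\beta>1$, $\psi$ is bounded and tends to
$\beta/((\beta-1)\pi A)$ at $0$. For $\beta=1$, $\psi(x)=(\pi A)^{-1}\arcosh(A/|x|)$. For $\beta<1$,
$\psi(x)\le M|x|^{\beta-1}$. Hence, by \eqref{scaling}, there is $\gamma=\gamma(\beta)\in(0,1)$ such
that, for $t\ne0$,
\begin{equation}\label{rho}
\rho_n(t)\le M(1+|t|^{-\gamma}),\qquad\text{and}\qquad \rho_n(t)\to1\quad\text{if }\beta\ge1.
\end{equation}
Define
\[
U_n(z)=\int_\R\log\left|1-\frac zt\right|\rho_n(t)\,dt
=\int_0^\infty\log\left|1-\frac{z^2}{t^2}\right|\rho_n(t)\,dt.
\]
By \eqref{rho}, these functions are continuous and are bounded above on compact sets, uniformly in $n$.
If $\beta\ge1$, dominated convergence gives $U_n(z)\to\pi|\Im z|$.

For real $x$, the mean of $\log|1-x/t|$ under the arcsine law on $[-r,r]$ is $\arcosh(|x|/r)$ if
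$r<|x|$, and zero otherwise. Thus, for real $u$ and $x=\lambda_nu$,
\[
U_n(u)=\frac n{A^\beta}\int_0^{\min(|x|,A)}\beta r^{\beta-1}\arcosh\frac{|x|}r\,dr.
\]
Since $\int_0^1\beta t^{\beta-1}\arcosh(1/t)\,dt=\int_0^1t^{\beta-1}(1-t^2)^{-1/2}dt=A^\beta/2$, we
obtain
\begin{equation}\label{EL}
e^{U_n}\sqrt{w_n}\le1\quad\text{on }\R,\qquad\text{with equality on }J_n.
\end{equation}

\begin{lemma}\label{lem:bound}
If $p$ is a polynomial of degree less than $n$ and $z\notin\R$, then
$|p(z)|\le\|p\|_n\,e^{U_n(z)}|\Im z|^{-1/2}$.
\end{lemma}

\begin{proof}
Let $g(z)=p(z)\exp\bigl(-\int\log\frac{z-t}{|t|}\,\rho_n(t)\,dt\bigr)$. Since $\rho_n$ has integer mass
$n$, this function is single-valued, analytic and bounded in $\C\setminus J_n$, and it vanishes at
infinity. We have $|g|=|p|e^{-U_n}$, so by \eqref{EL} its boundary values on $J_n$ satisfy
$|g_\pm|=|p|\sqrt{w_n}$. Cauchy's formula and the Cauchy--Schwarz inequality give
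\[
|g(z)|=\frac1{2\pi}\left|\int_{J_n}\frac{g_+(t)-g_-(t)}{t-z}\,dt\right|
\le\frac{\|p\|_n}{\sqrt{\pi|\Im z|}}.\qedhere
\]
\end{proof}

The function $|\Im z|^{-1/2}$ is locally integrable, so averaging over unit disks shows that
$|p(z)|\le M\|p\|_n$ on any given compact subset of $\C$. Equivalently,
$\sum_{j<n}|p_{j,n}(z)|^2\le M^2$ there. The kernels $k_n$ therefore form a normal family on $\C^2$.

If $\beta<1$, then $w_n$ and $p_{j,n}$ do not depend on $n$. The $k_n$ are then the partial sums of an
absolutely convergent series, and by normality they converge locally uniformly.

\subsection{Identification of the limit for $\beta\ge1$}

Let $\beta\ge1$, so that $w_n\to1$ locally uniformly. We construct test polynomials by discretizing
$\rho_n$, as is usual in weighted approximation \cite{Totik}. Put $\mu_n(t)=\int_0^t\rho_n$. For
integers $|j|\le n/2$ define $t_j=t_{j,n}\in J_n$ by $\mu_n(t_j)=j$, and let
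\[
S_n(z)=z\prod_{1\le j\le n/2}\left(1-\frac{z^2}{t_j^2}\right).
\]
By \eqref{rho}, $t_j\to j$ for each fixed $j$, and $t_j\ge j/M$ for $j\ge1$. Hence
$S_n(z)\to\pi^{-1}\sin\pi z$ locally uniformly in $\C$.

\begin{lemma}\label{lem:test}
For real $u$ with $|u|\ge2$, we have $|S_n(u)|\sqrt{w_n(u)}\le Mu^2$.
\end{lemma}

\begin{proof}
Let $u\ge2$, $\ell(t)=\log|1-u^2/t^2|$ and $\tilde\ell=\max(\ell,-\log u)$. The function $\tilde\ell$ is
nonincreasing on $(0,u)$, and on $(u,\infty)$ it rises monotonically from $-\log u$ to $0$. The counting
function of the positive $t_j$ is $\lfloor\mu_n\rfloor$, so integration by parts gives
\[
\sum_{j\ge1}\tilde\ell(t_j)-\int_0^\infty\tilde\ell\rho_n\,dt
=\int_0^\infty\bigl(\mu_n-\lfloor\mu_n\rfloor\bigr)\,d\tilde\ell\le\log u.
\]
Where $\tilde\ell(t)\neq\ell(t)$, we have $t<\sqrt2\,u$ and hence $u|1-u^2/t^2|\ge|t-u|$. Thus
$0\le\tilde\ell-\ell\le\log^+(1/|t-u|)$, and $\int(\tilde\ell-\ell)\rho_n\,dt\le M$ by \eqref{rho}. It
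follows that $\log|S_n(u)|\le U_n(u)+2\log u+M$, and we conclude by \eqref{EL}.
\end{proof}

Let $PW$ be the Paley--Wiener space of entire functions of exponential type at most $\pi$ which are
square integrable on $\R$. Its reproducing kernel is the sine kernel, and the functions
$\sigma_j(u)=\frac{\sin\pi u}{\pi(u-j)}$, $j\in\mathbb Z$, form an orthonormal basis.

Suppose that $k_n\to k$ locally uniformly along a subsequence. Fix $v\in\R$ and put $f=k(\cdot,v)$. The
norms $\|k_n(\cdot,v)\|_n^2=k_n(v,v)$ are bounded, so $k_n(\cdot,v)\sqrt{w_n}\to f$ weakly in
$L^2(\R)$. Lemma~\ref{lem:bound} gives $|f(z)|\le Me^{\pi|\Im z|}|\Im z|^{-1/2}$, and averaging over
unit disks removes the last factor. Hence $f\in PW$.

For fixed $j$ and large $n$, the polynomial
\[
q_n(u)=\frac{2S_n(u)}{(u-t_{j-1})(u-t_j)(u-t_{j+1})}
\]
has degree less than $n$, and it tends to $q=\sigma_{j-1}-2\sigma_j+\sigma_{j+1}$ locally uniformly.
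By Lemma~\ref{lem:test} and dominated convergence, $q_n\sqrt{w_n}\to q$ in the norm of $L^2(\R)$. The
identity $\int k_n(u,v)q_n(u)w_n(u)\,du=q_n(v)$ therefore becomes $\int fq=q(v)$ in the limit. So the
element $f(u)-\frac{\sin\pi(u-v)}{\pi(u-v)}$ of $PW$ is orthogonal to
$\sigma_{j-1}-2\sigma_j+\sigma_{j+1}$ for every $j$. Its coefficients in the basis $\sigma_j$ form a
square summable arithmetic progression, and thus vanish. This shows that every subsequential limit of
$k_n$ is the sine kernel.

We have proved that $K_n$ converges locally uniformly for every $\beta>0$. Hadamard's inequality allows
us to pass to the limit in the Fredholm series, which gives \eqref{Flimit}. \qed

\section{Large gap asymptotics. Proof of Theorem \ref{thm:main}}\label{sec:theorem}

In this section we assume Proposition~\ref{prop:rational}.

\subsection{The case $\beta\ge1$}

Take $a_1=\dots=a_n=n/\pi$. The substitution $x=\frac n\pi\tan\frac{\pi u}n$ turns the ensemble
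\eqref{ensemble} with weight $W_n$ into the circular unitary ensemble of the points $e^{2\pi iu/n}$,
whose kernel in the variable $u$ is $\frac{\sin\pi(u-v)}{n\sin(\pi(u-v)/n)}$. The gap becomes
$|u|<\frac n\pi\arctan\frac{\pi s}n$. As $n\to\infty$, this kernel tends to the sine kernel and this
interval tends to $(-s,s)$. Hence $F_n(W_n;s)\to F^{(\beta)}(s)$ by Proposition~\ref{prop:kernel}.
Moreover, $N_n(r)=\pi r(1+\pi^2r^2/n^2)^{-1/2}$ increases to $\pi r$. Letting $n\to\infty$ in
\eqref{rational}, we obtain \eqref{strong}.

\subsection{The case $0<\beta<1$}

Now $w_n(x)=w(x):=\exp(-2\pi\cot(\frac{\pi\beta}2)|x|^\beta)$ for all $n$. Take
\[
a_k=\left(\frac{k-1/2}{2\cos(\pi\beta/2)}\right)^{1/\beta},\quad k\ge1,\qquad\text{and put}\qquad
\kappa=\beta B\left(\frac\beta2,\frac12\right).
\]
Since $\sum1/a_k<\infty$, the functions \eqref{WN} have locally uniform limits $W_n\downarrow W>0$ and
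$N_n\uparrow N$, and $N(r)=\bigO(r)$ as $r\to0$.

\begin{lemma}\label{lem:mellin}
There is a constant $c$ such that, as $x\to+\infty$,
\[
\log w(x)=\log W(x)+c+\bigO(x^{-2}),\qquad N(x)=\kappa x^\beta+\bigO(x^{-2}).
\]
\end{lemma}

\begin{proof}
We use the Mellin transform in the standard way \cite{FGD}. Both $-\log W(x)$ and $N(x)$ have the form
$\sum_kf(x/a_k)$, with $f(t)=\log(1+t^2)$ and $f(t)=t/\sqrt{1+t^2}$, respectively. For $0<\Re z<1$, the
transforms $f^*(z)=\int_0^\infty f(t)t^{-z-1}dt$ are
\[
\frac{\pi}{z\sin(\pi z/2)}\qquad\text{and}\qquad
\frac1{2\sqrt\pi}\,\Gamma\left(\frac z2\right)\Gamma\left(\frac{1-z}2\right).
\]
Mellin inversion gives
\[
\sum_kf(x/a_k)=\frac1{2\pi i}\int_{\Re z=(1+\beta)/2}f^*(z)D(z)x^z\,dz,
\]
where
\[
D(z)=\sum_ka_k^{-z}=\bigl(2\cos\tfrac{\pi\beta}2\bigr)^{z/\beta}(2^{z/\beta}-1)\,\zeta(z/\beta).
\]
In vertical strips $f^*$ decays exponentially and $D$ grows at most polynomially, so we may move the
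line to $\Re z=-3$. The new integral and the simple pole at $z=-2$ contribute $\bigO(x^{-2})$. Because
$D(0)=0$, the point $z=0$ contributes a constant in the first case and nothing in the second. The pole
at $z=\beta$ contributes $2\beta\cos(\frac{\pi\beta}2)f^*(\beta)x^\beta$. This equals $-\log w(x)$ in
the first case. In the second it equals $\kappa x^\beta$, since
$\Gamma(\frac{1-\beta}2)\Gamma(\frac{1+\beta}2)=\pi/\cos\frac{\pi\beta}2$.
\end{proof}

To compare $w$ with $W$, we use the extremal form of a well-known differential identity
(cf.~\cite{CKM}). For an even, positive, continuous weight $V$ with enough moments,
\begin{equation}\label{diffid}
-\frac{d}{ds}\log F_n(V;s)=h_n(V;s):=2V(s)\sup_{\deg p<n}\frac{|p(s)|^2}{\int_{|x|>s}|p|^2V\,dx}.
\end{equation}
Indeed, if $\mathsf H$ is the moment matrix in \eqref{hankel} and
$\mathbf x_\pm=((\pm s)^j)_{j=0}^{n-1}$, then
$-\Tr(\mathsf H^{-1}\mathsf H')=V(s)\sum_\pm\mathbf x_\pm^T\mathsf H^{-1}\mathbf x_\pm$. By the
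Cauchy--Schwarz inequality and evenness, both terms of the sum equal the supremum in \eqref{diffid}.

Let $h(V;s)$ be defined like $h_n(V;s)$, with the supremum taken over all nonzero polynomials. By
\eqref{Flimit} and monotone convergence,
\begin{equation}\label{Fh}
-\log F^{(\beta)}(s)=\int_0^sh(w;r)\,dr.
\end{equation}
Since $W_n\downarrow W$, the sequence $h_n(W_n;r)/W_n(r)$ is increasing and bounded by $h(W;r)/W(r)$.
It tends to this bound, because $\int_{|x|>r}|p|^2W_n\to\int_{|x|>r}|p|^2W$ for each fixed $p$. Also
$W_n/W\to1$ uniformly on $[0,s]$. Therefore
\[
\Phi(s):=\int_0^sh(W;r)\,dr=-\lim_{n\to\infty}\log F_n(W_n;s).
\]
We let $n\to\infty$ in \eqref{rational} and then apply Lemma~\ref{lem:mellin}. For large $s$ this gives
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(s)&=\int_0^sN(r)^2\,\frac{dr}r+\frac14\log N(s)-c_0+\bigO(1/N(s))\\
&=\frac{\kappa^2}{2\beta}s^{2\beta}+\frac\beta4\log s+c_1+\bigO(s^{-\beta}),
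\end{aligned}
\end{equation}
where $c_1=\frac14\log\kappa-c_0+\int_0^\infty(N(r)^2-\kappa^2r^{2\beta})\,dr/r$ is finite.

The quantity $h(V;r)$ involves only the values of $V$ on $|x|\ge r$, and it does not change when $V$ is
multiplied by a constant. By Lemma~\ref{lem:mellin}, $\log(w/W)-c=\bigO(1/(1+r^2))$ on that set.
Consequently, for some constant $M$,
\[
|h(w;r)-h(W;r)|\le M\,\frac{h(W;r)}{1+r^2}
\]
wherever $h(W;r)$ is finite, that is, almost everywhere. The right-hand side is integrable on
$(0,\infty)$, since by \eqref{Phi} and $\beta<1$,
\[
\int_s^\infty\frac{h(W;r)}{1+r^2}\,dr\le\sum_{j\ge0}\frac{\Phi(2^{j+1}s)}{(2^js)^2}
=\bigO(s^{2\beta-2}).
\]
It now follows from \eqref{Fh} that $-\log F^{(\beta)}(s)=\Phi(s)+c_2+\bigO(s^{2\beta-2})$, with
$c_2=\int_0^\infty(h(w;r)-h(W;r))\,dr$. As $\kappa^2/(2\beta)=\frac\beta2B(\frac\beta2,\frac12)^2$,
formula \eqref{Phi} yields \eqref{weak} with $C(\beta)=-c_1-c_2$. \qed

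\section{Rational weights. Proof of Proposition \ref{prop:rational}}\label{sec:rational}

Put $\theta_k=\arctan(a_k/s)\in(0,\frac\pi2)$, so that $N_n(s)=\sum_k\cos\theta_k$, and define
\begin{equation}\label{defR}
R(\theta)=F_n(W_n;s)\,\exp\int_0^sN_n(r)^2\,\frac{dr}r.
\end{equation}
By scaling, this depends only on $\theta=(\theta_1,\dots,\theta_n)$. It is a positive continuous
function of $\theta$. We must show that $\log R(\theta)=-\frac14\log N_n(s)+c_0+\bigO(1/N_n(s))$.

\subsection{Determinant identity}

\begin{lemma}\label{lem:identity}
If the $\theta_k$ are distinct, then
\begin{equation}\label{identity}
R(\theta)=\det\left(\frac{2(\theta_j+\theta_k)}{\pi\sin(\theta_j+\theta_k)}\right)_{j,k=1}^n
\bigg/\det\left(\frac1{\cos\frac12(\theta_j+\theta_k)}\right)_{j,k=1}^n.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hankel}, $F_n(W_n;s)$ is the ratio of the Gram determinants, in $L^2(|x|>s)$ and in
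$L^2(\R)$, of a basis of the space $\{p(x)/\prod_k(x+ia_k):\deg p<n\}$. This ratio does not depend on
the basis, and we choose the functions $1/(x+ia_k)$. Only the even part of the integrand contributes to
\[
\int_{|x|>s}\frac{dx}{(x+ia_j)(x-ia_k)}
=\frac1{a_j+a_k}\int_{|x|>s}\left(\frac{a_j}{x^2+a_j^2}+\frac{a_k}{x^2+a_k^2}\right)dx
=\frac{2(\theta_j+\theta_k)}{a_j+a_k},
\]
and the integral over $\R$ is $2\pi/(a_j+a_k)$. Since
$a_j+a_k=s\sin(\theta_j+\theta_k)/(\cos\theta_j\cos\theta_k)$, we get
\begin{equation}\label{gram}
F_n(W_n;s)=\det\left(\frac{2(\theta_j+\theta_k)}{\pi\sin(\theta_j+\theta_k)}\right)
\bigg/\det\left(\frac2{\sin(\theta_j+\theta_k)}\right).
\end{equation}
Cauchy's determinant, written in the variables $\tan x_j$, reads
\[
\det\left(\frac1{\sin(x_j+x_k)}\right)=\frac{\prod_{j<k}\sin^2(x_j-x_k)}{\prod_{j,k}\sin(x_j+x_k)}.
\]
Using it with $x_j=\frac\pi4-\frac{\theta_j}2$ and with $x_j=\theta_j$, we find
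\begin{equation}\label{cauchy}
\det\left(\frac1{\cos\frac12(\theta_j+\theta_k)}\right)
\bigg/\det\left(\frac2{\sin(\theta_j+\theta_k)}\right)
=\prod_{j,k=1}^n\frac{\sin\frac12(\theta_j+\theta_k)}{\cos\frac12(\theta_j-\theta_k)}.
\end{equation}
Now vary $s$ with the $a_k$ fixed. We have $s\,\partial_s\theta_k=-\sin\theta_k\cos\theta_k$ and
\[
\partial_x\log\frac{\sin\frac12(x+y)}{\cos\frac12(x-y)}=\frac{\cos y}{\sin x+\sin y}.
\]
Hence $s\,\partial_s$ applied to the logarithm of the $(j,k)$ factor in \eqref{cauchy} gives
$-\cos\theta_j\cos\theta_k$. Each factor tends to $1$ as $s\to0$, so the product equals
$\exp(-\int_0^sN_n(r)^2dr/r)$. Dividing \eqref{gram} by \eqref{cauchy} gives \eqref{identity}.
\end{proof}

\subsection{Comparison inequality}

For $\theta\in[0,\frac\pi2)^n$ define
\[
\omega_\theta(t)=\prod_{k=1}^n\frac{\cosh t-\cos\theta_k}{\cosh t+\cos\theta_k},\qquad t\in\R.
\]
Since $0\le1-\omega_\theta\le2n/\cosh t$, the map $\theta\mapsto1-\omega_\theta$ is continuous into
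$L^1(\R)$. In the next lemma the two lists of angles may have different lengths.

\begin{lemma}\label{lem:compare}
For all $\theta\in(0,\frac\pi2)^n$ and $\theta'\in(0,\frac\pi2)^m$,
\[
|\log R(\theta)-\log R(\theta')|\le\frac1{2\pi}\int_\R|\omega_\theta(t)-\omega_{\theta'}(t)|\,dt.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that each list has distinct entries.

\medskip\noindent
\textbf{1. A compressed resolvent.}
Let $\mathcal H$ be the Hardy space $H^2$ of the strip $\Sigma=\{|\Im t|<\frac\pi2\}$. By the
Paley--Wiener theorem, it consists of the functions $f(t)=\int_\R\hat f(\xi)e^{it\xi}d\xi$ with finite
norm
\[
\|f\|^2=\frac1{4\pi}\int_{\partial\Sigma}|f(t)|^2|dt|=\int_\R|\hat f(\xi)|^2\cosh\pi\xi\,d\xi.
\]
We have $f(t)=\langle f,e_t\rangle$, where $\hat e_t(\xi)=e^{-i\bar t\xi}/\cosh\pi\xi$, and $\|e_t\|=1$
for real $t$. For a bounded real function $\phi$ on $\R$, define the bounded operator $T_\phi$ on
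$\mathcal H$ by
\[
\langle T_\phi f,g\rangle=\frac1{2\pi}\int_\R\phi(t)f(t)\overline{g(t)}\,dt.
\]
It is positive if $\phi\ge0$. It is the integral of the rank one projections
$\langle\cdot,e_t\rangle e_t$ against $\phi(t)\,dt/2\pi$, so its trace norm satisfies
\begin{equation}\label{tracenorm}
\|T_\phi\|_1\le\frac1{2\pi}\int_\R|\phi(t)|\,dt.
\end{equation}
By Plancherel's theorem, $T_1$ multiplies $\hat f$ by $1/\cosh\pi\xi$. Writing $x=\theta_j+\theta_k$,
we obtain
\begin{align*}
\langle e_{i\theta_j},e_{i\theta_k}\rangle
&=\int_\R\frac{e^{-x\xi}\,d\xi}{\cosh\pi\xi}=\frac1{\cos(x/2)},\\
\langle(I+T_1)^{-1}e_{i\theta_j},e_{i\theta_k}\rangle
&=\int_\R\frac{e^{-x\xi}\,d\xi}{1+\cosh\pi\xi}=\frac{2x}{\pi\sin x};
\end{align*}
both are beta integrals in the variable $e^{\pi\xi}$. These are exactly the entries in
\eqref{identity}. So if $P$ is the orthogonal projection onto the span $\mathcal V$ of the
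$e_{i\theta_k}$, then
\begin{equation}\label{compression}
R(\theta)=\det\bigl(P(I+T_1)^{-1}|_{\mathcal V}\bigr).
\end{equation}

\medskip\noindent
\textbf{2. Jacobi's identity.}
The space $\mathcal V^\perp$ consists of the functions vanishing at all the points $i\theta_k$. Consider
the Blaschke product
\[
b(t)=\prod_{k=1}^n\frac{\sinh\frac12(t-i\theta_k)}{\cosh\frac12(t+i\theta_k)},\qquad
|b(x+iy)|^2=\prod_{k=1}^n\frac{\cosh x-\cos(y-\theta_k)}{\cosh x+\cos(y+\theta_k)}.
\]
It is analytic in the closed strip, where its zeros are the simple zeros $i\theta_k$. Its modulus equals
$1$ on $\partial\Sigma$ and tends to $1$ at infinity, and $|b|^2=\omega_\theta$ on $\R$. Thus
$f\mapsto bf$ is a unitary map of $\mathcal H$ onto $\mathcal V^\perp$, and it identifies the
compression of $T_\phi$ to $\mathcal V^\perp$ with $T_{\phi\omega_\theta}$.

Let $\chi$ be the indicator function of $[-L,L]$, so that $T_\chi$ is of trace class, and let $Q=I-P$.
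We have
\[
Q+(I+T_\chi)^{-1}P=(I+T_\chi)^{-1}(I+T_\chi Q).
\]
The left-hand side and $I+T_\chi Q$ are block triangular with respect to
$\mathcal V\oplus\mathcal V^\perp$. Taking determinants gives
\begin{equation}\label{jacobi}
\det\bigl(P(I+T_\chi)^{-1}|_{\mathcal V}\bigr)=\frac{\det(I+QT_\chi Q)}{\det(I+T_\chi)}
=\frac{\det(I+T_{\chi\omega_\theta})}{\det(I+T_\chi)}.
\end{equation}

\medskip\noindent
\textbf{3. Conclusion.}
As $L\to\infty$, the positive operators $T_\chi$ increase to $T_1$ and hence converge strongly. So do the
contractions $(I+T_\chi)^{-1}$, and by \eqref{compression} the left-hand side of \eqref{jacobi} tends to
$R(\theta)$. The denominator in \eqref{jacobi} does not depend on $\theta$. Therefore
\[
\log R(\theta)-\log R(\theta')
=\lim_{L\to\infty}\Bigl(\log\det(I+T_{\chi\omega_\theta})-\log\det(I+T_{\chi\omega_{\theta'}})\Bigr).
\]
For positive trace class operators $X_0,X_1$, and $X_\tau=(1-\tau)X_0+\tau X_1$, we have
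\[
\left|\log\frac{\det(I+X_1)}{\det(I+X_0)}\right|
=\left|\int_0^1\Tr\bigl((I+X_\tau)^{-1}(X_1-X_0)\bigr)\,d\tau\right|\le\|X_1-X_0\|_1.
\]
The lemma now follows from \eqref{tracenorm}.
\end{proof}

\subsection{An explicit example}

The following computation is essentially the one in \cite{W71} and \cite[Section 2]{DIKZ}.

\begin{lemma}\label{lem:legendre}
Let the list $(\vartheta,\dots,\vartheta)$ have length $m\ge1$. Then
$R_m=\lim_{\vartheta\to0}R(\vartheta,\dots,\vartheta)$ exists, and
\[
\log R_m=-\frac14\log m+c_0+\bigO(1/m).
\]
\end{lemma}

\begin{proof}
Take $W_m(x)=(1+x^2)^{-m}$ and let $s=\cot\vartheta\to\infty$. By \eqref{defR},
\[
R(\vartheta,\dots,\vartheta)=(1+s^2)^{m^2/2}\,\frac{H_m(W_m;s)}{H_m(W_m;0)}.
\]
By Heine's formula and the substitution $x=\tan(\varphi/2)$,
\[
H_m(W_m;0)=\frac{2^{-m^2}}{m!}\int_{(-\pi,\pi)^m}\prod_{j<k}|e^{i\varphi_j}-e^{i\varphi_k}|^2\,d\varphi
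=2^{-m^2}(2\pi)^m=\prod_{k=0}^{m-1}\frac\pi{4^k}.
\]
The substitution $x=s/y$ shows that the $(j,k)$ entry of the matrix defining $H_m(W_m;s)$ is
$s^{j+k+1-2m}\bigl(\int_{-1}^1y^{2m-2-j-k}dy+o(1)\bigr)$. Thus $s^{m^2}H_m(W_m;s)$ tends to the Hankel
determinant of the weight $1$ on $[-1,1]$. This determinant is the product, over $0\le k<m$, of the
squared norms of the monic Legendre polynomials \cite{Szego},
\[
\frac2{2k+1}\,\frac{4^k\,k!^4}{(2k)!^2}
=\frac\pi{4^k}\,\frac{k!^2}{\Gamma(k+\frac12)\Gamma(k+\frac32)}.
\]
In terms of the Barnes function, which satisfies $G(z+1)=\Gamma(z)G(z)$ and $G(1)=1$, we get
\[
R_m=\prod_{k=0}^{m-1}\frac{k!^2}{\Gamma(k+\frac12)\Gamma(k+\frac32)}
=G(\tfrac12)G(\tfrac32)\,\frac{G(m+1)^2}{G(m+\frac12)G(m+\frac32)}.
\]
We use two classical formulas \cite{Barnes}: $G(\frac12)=2^{1/24}\pi^{-1/4}e^{3\zeta'(-1)/2}$ and, as
$z\to+\infty$,
\[
\log G(z+1)=\frac{z^2}2\log z-\frac34z^2+\frac z2\log2\pi-\frac1{12}\log z+\zeta'(-1)+\bigO(1/z).
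\]
The first gives $G(\frac12)G(\frac32)=\sqrt\pi\,G(\frac12)^2=e^{c_0}$. By the second, the remaining
quotient has logarithm $-\frac14\log m+\bigO(1/m)$.
\end{proof}

\subsection{Completion of the proof}

Write $\nu=N_n(s)=\sum_k\cos\theta_k\ge1$ and $m=\lfloor\nu\rfloor$. We compare $\theta$ with the list
$\mathbf 0$ of $m$ zeros. For $t>0$, define $y>0$ by $\tanh y=1/\cosh t$. Then $|dt|=dy/\sinh y$ and
\[
\omega_\theta(t)=\exp\Bigl(-2\sum_k\artanh(\cos\theta_k\tanh y)\Bigr),\qquad
\omega_{\mathbf 0}(t)=e^{-2my}.
\]
By convexity of $\artanh$ on $[0,1)$, we have $c\tanh y\le\artanh(c\tanh y)\le cy$ for $0\le c\le1$.
Hence $e^{-2\nu y}\le\omega_\theta\le e^{-2\nu\tanh y}$, and both $\omega_\theta$ and
$\omega_{\mathbf 0}$ lie between $e^{-2(m+1)y}$ and $e^{-2m\tanh y}$. Letting $\theta'\to\mathbf 0$ in
Lemma~\ref{lem:compare}, we obtain
\[
|\log R(\theta)-\log R_m|\le\frac1\pi\int_0^\infty\frac{e^{-2m\tanh y}-e^{-2(m+1)y}}{\sinh y}\,dy.
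\]
For $y\le1$ we have $\tanh y\ge y/2$ and $y-\tanh y\le y^3/3$, so the numerator is at most
$e^{-my}(2y+my^3)$. For $y\ge1$ it is at most $e^{-m}$. The integral is therefore at most
$2/m+2/m^2+e^{-m}$. Together with Lemma~\ref{lem:legendre}, this gives
\[
\log R(\theta)=-\frac14\log m+c_0+\bigO(1/m)=-\frac14\log\nu+c_0+\bigO(1/\nu),
\]
with absolute constants. By \eqref{defR}, this is \eqref{rational}. \qed

\begin{thebibliography}{99}

\bibitem{Barnes} E.\,W. Barnes, The theory of the $G$-function,
\emph{Quart. J. Pure Appl. Math.} \textbf{31} (1900), 264--314.

\bibitem{Bottcher} A. B\"ottcher, Borodin--Okounkov and Szeg\H{o} for Toeplitz operators on model spaces,
\emph{Integral Equations Operator Theory} \textbf{78} (2014), 407--414; arXiv:1307.0329.

\bibitem{BW} A. B\"ottcher and H. Widom, Szeg\H{o} via Jacobi,
\emph{Linear Algebra Appl.} \textbf{419} (2006), 656--667; arXiv:math/0604009.

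\bibitem{CWK} C.\,M. Canali, M. Wallin, and V.\,E. Kravtsov, Nonuniversality in random-matrix ensembles
with soft level confinement, \emph{Phys. Rev. B} \textbf{51} (1995), 2831--2834.

\bibitem{CG} C. Charlier and R. Gharakhloo, Asymptotics of Hankel determinants with a Laguerre-type or
Jacobi-type potential and Fisher--Hartwig singularities, \emph{Adv. Math.} \textbf{383} (2021), 107672.

\bibitem{CKM} T. Claeys, I. Krasovsky, and O. Minakov, Weak and strong confinement in the Freud random
matrix ensemble and gap probabilities, \emph{Comm. Math. Phys.} \textbf{402} (2023), 833--894;
arXiv:2209.07253.

\bibitem{Deift} P. Deift, \emph{Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach},
Courant Lecture Notes 3, Amer. Math. Soc., 1999.

\bibitem{DIKZ} P. Deift, A. Its, I. Krasovsky, and X. Zhou, The Widom--Dyson constant for the gap
probability in random matrix theory, \emph{J. Comput. Appl. Math.} \textbf{202} (2007), 26--47;
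arXiv:math/0601535.

\bibitem{DIZ} P. Deift, A. Its, and X. Zhou, A Riemann--Hilbert approach to asymptotic problems arising
in the theory of random matrix models, and also in the theory of integrable statistical mechanics,
\emph{Ann. of Math.} \textbf{146} (1997), 149--235.

\bibitem{Dyson} F.\,J. Dyson, Fredholm determinants and inverse scattering problems,
\emph{Comm. Math. Phys.} \textbf{47} (1976), 171--183.

\bibitem{Ehrhardt} T. Ehrhardt, Dyson's constant in the asymptotics of the Fredholm determinant of the
sine kernel, \emph{Comm. Math. Phys.} \textbf{262} (2006), 317--341; arXiv:math/0401205.

\bibitem{FGD} P. Flajolet, X. Gourdon, and P. Dumas, Mellin transforms and asymptotics: harmonic sums,
\emph{Theoret. Comput. Sci.} \textbf{144} (1995), 3--58.

\bibitem{K04} I. Krasovsky, Gap probability in the spectrum of random matrices and asymptotics of
polynomials orthogonal on an arc of the unit circle, \emph{Int. Math. Res. Not.} (2004), 1249--1272;
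arXiv:math/0401258.

\bibitem{KM} T. Kriecherbauer and K.\,T.-R. McLaughlin, Strong asymptotics of polynomials orthogonal with
respect to Freud weights, \emph{Int. Math. Res. Not.} (1999), 299--333.

\bibitem{LL} E. Levin and D.\,S. Lubinsky, Universality limits for exponential weights,
\emph{Constr. Approx.} \textbf{29} (2009), 247--275.

\bibitem{Lubinsky} D.\,S. Lubinsky, Universality limits in the bulk for arbitrary measures on compact
sets, \emph{J. Anal. Math.} \textbf{106} (2008), 373--394.

\bibitem{ST} E.\,B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Totik} V. Totik, \emph{Weighted Approximation with Varying Weight}, Lecture Notes in Math. 1569,
Springer, 1994.

\bibitem{W71} H. Widom, The strong Szeg\H{o} limit theorem for circular arcs,
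\emph{Indiana Univ. Math. J.} \textbf{21} (1971), 277--283.

\bibitem{W94} H. Widom, The asymptotics of a continuous analogue of orthogonal polynomials,
\emph{J. Approx. Theory} \textbf{77} (1994), 51--64.

\end{thebibliography}
\end{document}
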